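\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\vec{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Well-Posedness for the Finite-State Ergodic Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
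Cohen and Zell proved that the master equation of a finite-state, Lasry--Lions monotone mean field game with ergodic cost has a solution with Lipschitz derivatives, unique up to an additive constant. We give a short, self-contained proof of their theorem that uses neither discounted games nor linearized systems. It rests on one stability estimate, which compares an exact and an approximate solution of the undiscounted mean field game system. Applied to time shifts, the estimate produces the stationary equilibrium. Applied to the average of two solutions, it bounds the second differences of the potential function, and this gives the regularity.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Mean field games, master equation, ergodic cost, Markov chains, Lyapunov functions.

\noindent{\bf AMS Classification:} 49N80, 60J27, 91A16.

\tableofcontents

\section{Introduction}

This paper concerns mean field games (MFGs) on the state space $[d]:=\{1,\ldots,d\}$, $d\ge2$, in which players minimize a long-run average cost. The {\it master equation} of such a game is
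\begin{equation}\tag{ME}\label{ME}
\vr = H(x,\Delta_x U_0(\cdot,\eta))+\sum_{y,z\in[d]}\eta_y D^\eta_{yz} U_0(x,\eta)\gamma^*_z(y,\Delta_y U_0(\cdot,\eta))+F(x,\eta).
\end{equation}
Here $x\in[d]$ is the state of a player, $\eta$ is the distribution of the population, $H$ is the Hamiltonian, $\gamma^*$ gives the optimal jump rates, and $F$ is the mean field cost. The unknowns are the {\it value} $\vr\in\R$ and the {\it potential function} $U_0$. The remaining notation is explained in Section \ref{sec:notation}.

Cohen and Zell \cite[Theorem 2.1]{CZ} showed that \eqref{ME} is well posed when $F$ is monotone, and that $U_0$ has Lipschitz derivatives. We prove the whole of their theorem, under their assumptions, by a short argument about an ordinary differential equation (ODE).

\subsection{Background}
MFGs originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e, and Caines \cite{HMC}. Gomes, Mohr, and Souza \cite{GMS} studied the finite-state model, including the {\it ergodic MFG system}
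\begin{equation}\tag{MFG$_0$}\label{MFG0}
\begin{cases}
\bar\vr = H(x,\Delta_x \bar u)+F(x,\bar\mu),\\
\sum_{y\in[d]}\bar\mu_y\gamma^*_x(y,\Delta_y \bar u)=0,
\end{cases}
\qquad x\in[d].
\end{equation}
On a finite horizon, one solves the master equation by using the MFG system as its characteristics, and one obtains derivatives by linearizing that system. See \cite{CDLL} for diffusions and \cite{BC,CP} for finite state spaces.

For the ergodic cost, Cardaliaguet and Porretta \cite{CaPo} constructed a weak solution on the torus as a vanishing discount limit. Cohen and Zell \cite{CZ} adapted and extended this method to obtain a classical solution on the simplex, which they later used to construct asymptotic Nash equilibria \cite{CZ2}. Their proof analyzes stationary and time-dependent discounted systems, together with linearizations around both. It then estimates the discounted master equation uniformly in the discount and passes to the limit. We know of no other proof of their theorem.

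Closest to our approach is the work of Cirant and Porretta \cite{CiPo}. They obtained the long-time behavior of MFG systems on the torus, and studied the undiscounted system on $[0,\infty)$, without the linearized system. They do not construct a solution of the master equation.

\subsection{Outline of the Paper and the Main Results}
We regard the undiscounted MFG system as an autonomous ODE for a pair $(u,\mu)$. Equation \eqref{ME} says that this vector field is tangent to the graph of $U_0$. Accordingly, we define the graph as the set of points whose orbits converge to the stationary solution.

The main tool is Proposition \ref{prop:stab}(ii), which bounds the distance from an exact to an approximate solution. Writing $(v,m)$ for their difference, we prove it by differentiating
\[
\Phi=m\cdot v+\eps|m|_1^2 .
\]
The first term dissipates $v$, by the duality identity of Lasry and Lions \cite{LL}. The second dissipates $m$, because the jump rates are bounded below. Exponential decay then follows from a scalar differential inequality.

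Regularity comes from the same estimate. The average of the orbits issued from $\eta$ and $\hat\eta$ solves the ODE up to an error of order $|\eta-\hat\eta|^2$. It is therefore that close to the orbit issued from $(\eta+\hat\eta)/2$. This bounds the second differences of $U_0$ from both sides, so $U_0$ is of class $\calC^{1,1}$. These two observations replace the discounted and linearized analysis of \cite[Sections 4--7]{CZ}. The auxiliary results of \cite{CZ} on discounted games and on probabilistic equilibria are not needed, and we do not reprove them.

Several ingredients are known. Combining duality with the mixing of the forward equation is the mechanism behind \cite{CaPo,CiPo,CZ}. Indefinite Lyapunov functions of pairs of orbits are classical in hyperbolic dynamics \cite{Lew}. Bounds on the error in terms of the residual are used in the numerical analysis of MFGs, see e.g.\ \cite{SW}. Semiconvexity and semiconcavity yield $\calC^{1,1}$ value functions in finite-state mean field control \cite{Cec,CoPr}; there the bounds come from a minimization problem, which a general MFG does not have. Our uniqueness proof uses Bony's argument for invariant sets \cite{Bony}.

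\subsection{Organization of the Paper}
Section \ref{sec:model} states the assumptions, two propositions, and the theorem. Section \ref{sec:lemmas} contains two elementary lemmas. The propositions are proved in Sections \ref{sec:stab} and \ref{sec:stat}, and the theorem in Section \ref{sec:thm}. Beyond calculus and basic facts about ODEs and convex functions, we use only Brouwer's fixed point theorem.

\subsection{Notation and Basic Definitions}\label{sec:notation}
Let $\R_+:=[0,\infty)$, let $\calP\subset\R^d$ be the probability simplex, let $\one:=(1,\ldots,1)$, and let $\calM_0:=\{m\in\R^d:m\cdot\one=0\}$. The Euclidean and $\ell^1$ norms are $|\cdot|$ and $|\cdot|_1$. For $v,m\in\R^d$, put
\[
\Delta_xv:=(v_y-v_x)_{y\in[d]},\qquad
\langle v\rangle:=\tfrac1d(v\cdot\one)\one,\qquad
\osc v:=\max_xv_x-\min_xv_x,
\]
\[
\|(v,m)\|:=\big((\osc v)^2+|m|_1^2\big)^{1/2}.
\]
The seminorm $\|\cdot\|$ ignores multiples of $\one$ in its first argument and is a norm on $\calM_0\times\R^d$. Note that $|m\cdot v|\le|m|_1\osc v$ for $m\in\calM_0$.

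With $(e_x)$ the standard basis, set $e_{yz}:=e_z-e_y$. For a function $g$ on $\calP$ and a point with $\eta_y>0$, define
\[
D^\eta_{yz}g(\eta):=\lim_{s\to0^+}\frac{g(\eta+se_{yz})-g(\eta)}{s}.
\]
If $g$ is differentiable relative to $\calP$, with gradient $\nabla g(\eta)\in\calM_0$, this equals $\nabla g(\eta)\cdot e_{yz}$, and we use that formula also when $\eta_y=0$. We write $D^\eta_1g:=(D^\eta_{1z}g)_{z\in[d]}$.

A function $V$ on $[d]\times\calP$ is identified with the map $\eta\mapsto V(\eta):=V(\cdot,\eta)\in\R^d$. It is {\it Lasry--Lions monotone} if $(V(\eta)-V(\hat\eta))\cdot(\eta-\hat\eta)\ge0$ for all $\eta,\hat\eta\in\calP$. Positive constants $c,C$ depend only on the data of the game and may vary between occurrences.

\section{The model and the main results}\label{sec:model}

\subsection{Assumptions}
A player at $x$ chooses a {\it rate vector} $a\in\R^d$, with $a_y\in\mathbb A$ for $y\ne x$ and $a\cdot\one=0$. When the population has distribution $\eta$, the running cost is $f(x,a)+F(x,\eta)$. The Hamiltonian is $H(x,p):=\inf_a\{f(x,a)+a\cdot p\}$. The following assumptions, taken from \cite[Section 2.2]{CZ}, hold throughout.
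\begin{itemize}
\item[($A_1$)] $\mathbb A=[\fra_l,\fra_u]$, where $0<\fra_l<\fra_u<\infty$.
\item[($A_2$)] The infimum defining $H(x,p)$ is attained at a unique rate vector $\gamma^*(x,p)$.
\item[($A_3$)] Each $F(x,\cdot)$ is of class $\calC^1$ on $\calP$, with Lipschitz derivative.
\item[($A_4$)] $F$ is Lasry--Lions monotone.
\item[($A_5$)] Each $H(x,\cdot)$ is of class $\calC^2$. On every compact set, $D_pH$ and $D^2_{pp}H$ are Lipschitz, and for some $C_{2,H}>0$ one has $q\cdot D^2_{pp}H(x,p)q\le-C_{2,H}|q|^2$ whenever $q_x=0$.
\end{itemize}
In \cite{CZ} the last condition is written $D^2_{pp}H\le-C_{2,H}$. Since $H(x,\cdot)$ is constant in the direction $\one$, we have made explicit that it concerns the coordinates $y\ne x$, which is how it is used there.

Let $\calQ$ be the convex set of $d\times d$ matrices with off-diagonal entries in $\mathbb A$ and zero row sums. Define
\[
h(u):=\big(H(x,\Delta_xu)\big)_{x\in[d]},\qquad
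\Gamma(u):=\big(\gamma^*_y(x,\Delta_xu)\big)_{x,y\in[d]}\in\calQ .
\]
Neither changes when a multiple of $\one$ is added to $u$. The vector $\gamma^*(x,p)$ is a supergradient of the differentiable concave function $H(x,\cdot)$. Hence $\gamma^*=D_pH$, and $\Gamma$ is the Jacobian matrix of $h$.

\subsection{The MFG Systems}
For $\vr\in\R$, the time-dependent MFG system is the following ODE for $Z=(u,\mu)$:
\begin{equation}\tag{MFG}\label{MFG}
\dot Z=G_\vr(Z),\qquad G_\vr(u,\mu):=\big(\vr\one-h(u)-F(\mu),\ \Gamma(u)^\top\mu\big).
\end{equation}
In this notation, \eqref{MFG0} reads $G_{\bar\vr}(\bar u,\bar\mu)=0$.

\begin{definition}
A {\rm $\vr$-trajectory} is a solution $(u,\mu):\R_+\to\R^d\times\calP$ of \eqref{MFG} with $\sup_{t\ge0}\osc u(t)<\infty$. It is {\rm issued from} $\mu(0)$.
\end{definition}

Trajectories remain trajectories under forward time shifts and under adding $k\one$ to $u$, $k\in\R$. Adding $(\vr'-\vr)t\one$ to $u$ turns a $\vr$-trajectory into a $\vr'$-trajectory. Set
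\[
\kappa:=d\fra_l,\qquad K:=\kappa^{-1}\max_{\eta\in\calP}\osc\big(h(0)+F(\eta)\big),\qquad
\calD:=\{u\in\R^d:\osc u\le K\}\times\calP .
\]
For $Z=(u,\mu)$ and $\tilde Z=(\tilde u,\tilde\mu)$ in the convex set $\calD$, and for $x\in[d]$,
\begin{align}
|G_\vr(\tilde Z)-G_\vr(Z)|&\le C\|\tilde Z-Z\|,\label{lip}\\
\Big|\frac{G_\vr(Z)+G_\vr(\tilde Z)}2-G_\vr\Big(\frac{Z+\tilde Z}2\Big)\Big|&\le C\|\tilde Z-Z\|^2,\label{mid}\\
\big(h(\tilde u)-h(u)-\Gamma(u)(\tilde u-u)\big)_x&\le-c\,(\osc(\tilde u-u))^2.\label{conc}
\end{align}
To see this, we may assume $u,\tilde u\in\calM_0$, which confines $Z,\tilde Z$ to a compact convex set. There $G_\vr$ has a Lipschitz derivative, independent of $\vr$, by ($A_3$) and ($A_5$). This gives \eqref{lip} and \eqref{mid}. Inequality \eqref{conc} follows from Taylor's formula, ($A_5$), and the bound $(\osc v)^2\le2|\Delta_xv|^2$.

\begin{proposition}[Existence and Stability]\label{prop:stab}
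\leavevmode
\begin{enumerate}[(i)]
\item For every $\vr\in\R$ and $\eta\in\calP$ there is a $\vr$-trajectory issued from $\eta$. Every trajectory takes its values in $\calD$.
\item There are $C,\lambda>0$ with the following property. Let $Z=(u,\mu)$ be a $\vr$-trajectory, and let $\tilde Z=(\tilde u,\tilde\mu):\R_+\to\calD$ be a $\calC^1$ path such that, for some $\sigma\ge0$,
\[
\big|\tfrac{d}{dt}\tilde Z(t)-G_\vr(\tilde Z(t))\big|\le\sigma e^{-2\lambda t},\qquad t\in\R_+ .
\]
Then, for all $t\in\R_+$,
\begin{equation}\label{stab}
\|\tilde Z(t)-Z(t)\|+\big|\tfrac{d}{dt}(\tilde Z-Z)(t)\big|\le C\big(|\tilde\mu(0)-\mu(0)|+\sigma\big)e^{-\lambda t}.
\end{equation}
If in addition $\tilde Z(t)-Z(t)\to0$ as $t\to\infty$, then
\begin{equation}\label{stab2}
|\tilde Z(t)-Z(t)|\le C\big(|\tilde\mu(0)-\mu(0)|+\sigma\big)e^{-\lambda t}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition}[Stationary System]\label{prop:stat}
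\leavevmode
\begin{enumerate}[(i)]
\item System \eqref{MFG0} has exactly one solution $(\bar\vr,\bar u,\bar\mu)\in\R\times\calM_0\times\calP$.
\item For every $\eta\in\calP$, exactly one $\bar\vr$-trajectory $Z^\eta=(u^\eta,\mu^\eta)$ issued from $\eta$ converges to $\bar Z:=(\bar u,\bar\mu)$. All others issued from $\eta$ have the form $(u^\eta+k\one,\mu^\eta)$, $k\in\R$.
\end{enumerate}
\end{proposition}

\subsection{The Master Equation}
By a {\it solution} of \eqref{ME} we mean a pair $(\vr,U_0)$ such that $U_0$ is continuous, $D^\eta_{yz}U_0(x,\eta)$ exists whenever $\eta_y>0$, and \eqref{ME} holds on $[d]\times\calP$. Terms with $\eta_y=0$ are read as zero. This class contains all classical solutions. Since $\sum_{y,z}\eta_y\Gamma_{yz}e_{yz}=\Gamma^\top\eta$, equation \eqref{ME} is equivalent to
\begin{equation}\label{tangent}
\sum_{y\ne z}\eta_y\,\Gamma_{yz}(U_0(\eta))\,\big(D^\eta_{yz}U_0(\eta),\,e_{yz}\big)=G_\vr(U_0(\eta),\eta),\qquad\eta\in\calP .
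\end{equation}

\begin{theorem}[Ergodic Master Equation; Cohen and Zell \cite{CZ}]\label{thm}
\leavevmode
\begin{enumerate}[(i)]
\item Equation \eqref{ME} has a solution $(\vr,U_0)$.
\item $U_0$ is differentiable in $\eta$ on all of $\calP$, and for some $C>0$,
\[
|D^\eta_1U_0(x,\eta)-D^\eta_1U_0(x,\hat\eta)|\le C|\eta-\hat\eta|,\qquad x\in[d],\quad\eta,\hat\eta\in\calP .
\]
\item $U_0$ is Lasry--Lions monotone.
\item With $(\bar\vr,\bar u,\bar\mu)$ the unique solution of \eqref{MFG0}, one has $\vr=\bar\vr$, and $U_0(\cdot,\bar\mu)-\bar u$ is a multiple of $\one$. If $(\hat\vr,\hat U_0)$ is any solution of \eqref{ME}, then $\hat\vr=\vr$ and there is $k\in\R$ such that $\hat U_0(\cdot,\eta)=U_0(\cdot,\eta)+k\one$ for all $\eta\in\calP$.
\end{enumerate}
\end{theorem}

\section{Preliminary Lemmas}\label{sec:lemmas}

The first lemma is Doeblin's contraction for a single Euler step.

\begin{lemma}\label{lem:doeblin}
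If $Q\in\calQ$, $0<s\le1/(d\fra_u)$, $v\in\R^d$, and $m\in\calM_0$, then
\[
\osc\big((I+sQ)v\big)\le(1-\kappa s)\osc v,\qquad|(I+sQ)^\top m|_1\le(1-\kappa s)|m|_1 .
\]
\end{lemma}

\begin{proof}
Let $J$ be the matrix of ones. The matrix $I+sQ-s\fra_lJ$ has nonnegative entries and row sums $1-\kappa s$, so it satisfies both bounds. The term $s\fra_lJ$ contributes nothing, since $Jv$ is a multiple of $\one$ and $J^\top m=0$.
\end{proof}

The second is the familiar fact that a function which is both semiconvex and semiconcave is of class $\calC^{1,1}$; see \cite[Section 3.3]{CS}. We include a proof that reaches the boundary.

\begin{lemma}\label{lem:C11}
Let $g:\calP\to\R$ be continuous, and suppose that
\[
\Big|\frac{g(\eta)+g(\zeta)}2-g\Big(\frac{\eta+\zeta}2\Big)\Big|\le L|\eta-\zeta|^2,\qquad\eta,\zeta\in\calP .
\]
Then $g$ is differentiable on $\calP$, and $\nabla g$ is $24L$-Lipschitz.
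\end{lemma}

\begin{proof}
The functions $4L|\cdot|^2\pm g$ are continuous and midpoint convex, hence convex. Their supporting hyperplanes at a point $\eta$ of the relative interior give $p_\pm\in\calM_0$ such that
\[
p_-\cdot w-4L|w|^2\le g(\eta+w)-g(\eta)\le p_+\cdot w+4L|w|^2\qquad\text{whenever }\eta+w\in\calP .
\]
Letting $w\to0$ shows that $p_-=p_+=:p(\eta)$. Thus
\begin{equation}\label{remainder}
R(\eta,\zeta):=g(\zeta)-g(\eta)-p(\eta)\cdot(\zeta-\eta)\qquad\text{satisfies}\qquad|R(\eta,\zeta)|\le4L|\zeta-\eta|^2 .
\end{equation}
Suppose that $|\zeta-\eta|$ is less than the distance from $\zeta$ to the relative boundary. For $w\in\calM_0$ with $|w|=|\zeta-\eta|$,
\[
(p(\zeta)-p(\eta))\cdot w=R(\eta,\zeta+w)-R(\eta,\zeta)-R(\zeta,\zeta+w)\le24L|w|^2 .
\]
Hence $|p(\zeta)-p(\eta)|\le24L|\zeta-\eta|$. By subdividing segments, this holds for all pairs of interior points. So $p$ extends to a Lipschitz map on $\calP$, and \eqref{remainder} extends by continuity.
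\end{proof}

\section{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

The functions of time that we differentiate below are locally Lipschitz, and differential inequalities are meant almost everywhere.

\subsection{Proof of (i)}\label{sec:exist}
Let $u$ solve the first equation of \eqref{MFG} for some continuous $\calP$-valued path $\mu$. We have $h(u)=h(0)+Qu$ with $Q:=\int_0^1\Gamma(\theta u)\,d\theta\in\calQ$. Therefore, as $s\to0^+$,
\[
u(t-s)=(I+sQ(t))u(t)+s\big(h(0)+F(\mu(t))-\vr\one\big)+o(s).
\]
Lemma \ref{lem:doeblin} gives $\frac d{dt}\osc u\ge\kappa(\osc u-K)$, that is,
\begin{equation}\label{osc}
t\mapsto e^{-\kappa t}(\osc u(t)-K)\quad\text{is nondecreasing.}
\end{equation}
If $\osc u$ ever exceeds $K$, it grows exponentially. So every trajectory stays in $\calD$.

For existence, extend $F$ to a Lipschitz map on $\R^d$. Then $G_\vr$ is locally Lipschitz with linear growth, so \eqref{MFG} has a continuous global flow. The flow keeps $\mu$ in $\calP$ for $t\ge0$, because $\mu$ solves a forward Kolmogorov equation. For $p$ in the compact convex set $S:=\{p\in\calM_0:\osc p\le K\}$, let $(u_p,\mu_p)$ be the solution with initial value $(p,\eta)$.

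Fix an integer $n\ge1$, and let $w_p$ solve the first equation of \eqref{MFG} on $[0,n]$ with $\mu=\mu_p$ and $w_p(n)=0$. By \eqref{osc}, $\osc w_p\le K$ on $[0,n]$. Thus $p\mapsto w_p(0)-\langle w_p(0)\rangle$ maps $S$ continuously into itself, and by Brouwer's theorem it has a fixed point $p_n$. The functions $u_{p_n}$ and $w_{p_n}$ solve the same ODE and differ by a multiple of $\one$ at time $0$, hence at all times. So $\osc u_{p_n}\le K$ on $[0,n]$. If $p$ is a limit point of $(p_n)$, then $\osc u_p\le K$ on $\R_+$, and $(u_p,\mu_p)$ is the required trajectory.\qed

\subsection{Proof of (ii)}
Write
\[
(v,m):=\tilde Z-Z,\qquad N:=\|(v,m)\|^2,\qquad E=(A,B):=\tfrac d{dt}\tilde Z-G_\vr(\tilde Z).
\]
Both $m$ and $B$ take values in $\calM_0$, and $N$ is bounded because both paths lie in $\calD$. By \eqref{lip},
\begin{equation}\label{speed}
|(\dot v,\dot m)|\le C\sqrt N+|E|,\qquad\text{and hence}\qquad|\dot N|\le C(N+|E|^2).
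\end{equation}

{\bf The Lyapunov function.} The product rule gives the duality identity
\begin{align*}
\frac d{dt}(m\cdot v)&=\mu\cdot\big(h(\tilde u)-h(u)-\Gamma(u)v\big)+\tilde\mu\cdot\big(h(u)-h(\tilde u)+\Gamma(\tilde u)v\big)\\
&\qquad-m\cdot\big(F(\tilde\mu)-F(\mu)\big)+m\cdot A+v\cdot B .
\end{align*}
Since $\mu$ and $\tilde\mu$ are probability vectors, \eqref{conc} and ($A_4$) yield
\begin{equation}\label{duality}
\frac d{dt}(m\cdot v)\le-c(\osc v)^2+C\sqrt N\,|E| .
\end{equation}
Next, as $s\to0^+$,
\[
m(t+s)=(I+s\Gamma(u))^\top m+s\big((\Gamma(\tilde u)-\Gamma(u))^\top\tilde\mu+B\big)+o(s),
\]
where the right side is evaluated at $t$. By Lemma \ref{lem:doeblin} and \eqref{lip}, $\frac d{dt}|m|_1\le-\kappa|m|_1+C(\osc v+|E|)$. Young's inequality then gives
\begin{equation}\label{mixing}
\frac d{dt}|m|_1^2\le-\kappa|m|_1^2+C\big((\osc v)^2+|E|^2\big).
\end{equation}
Let $\Phi:=m\cdot v+\eps|m|_1^2$, with $\eps>0$ so small that $\eps C\le c/2$ for the constants $c$ in \eqref{duality} and $C$ in \eqref{mixing}. We add the two inequalities and absorb $C\sqrt N|E|$ by Young's inequality. This gives constants $c_0,C_0>0$ such that
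\begin{equation}\label{lyap}
\dot\Phi\le-c_0N+C|E|^2,\qquad|\Phi|\le C_0|m|_1\sqrt N\le C_0N .
\end{equation}
We now fix $\lambda:=c_0/(2C_0)$ and use the hypothesis $|E(t)|\le\sigma e^{-2\lambda t}$.

{\bf Upper bound for $\Phi$.} By \eqref{lyap}, $\dot\Phi\le-2\lambda\Phi+C\sigma^2e^{-4\lambda t}$. Hence
\begin{equation}\label{upper}
\Phi(t)\le\big(\Phi(0)+C\sigma^2\big)e^{-2\lambda t}.
\end{equation}

{\bf Lower bound for $\Phi$.} As $\Phi$ is bounded, \eqref{lyap} shows that $N$ is integrable on $\R_+$. By \eqref{speed}, so is $\dot N$. Thus $N$, and with it $\Phi$, tends to zero. Integrating \eqref{speed} and then \eqref{lyap} over $[t,\infty)$, we obtain
\begin{equation}\label{lower}
N(t)\le C\int_t^\infty(N+|E|^2)\,ds\le C_1\Phi(t)+C\sigma^2e^{-4\lambda t}
\end{equation}
for a constant $C_1>0$.

{\bf Conclusion.} At $t=0$, \eqref{lower} and \eqref{lyap} give $N(0)\le C|m(0)|\sqrt{N(0)}+C\sigma^2$. So $N(0)$, and therefore $\Phi(0)$, is at most $C(|m(0)|^2+\sigma^2)$. Inserting \eqref{upper} into \eqref{lower} yields
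\[
N(t)\le C\big(|m(0)|^2+\sigma^2\big)e^{-2\lambda t}.
\]
Together with \eqref{speed}, this is \eqref{stab}. If $\tilde Z-Z\to0$, integrating the bound on its derivative over $[t,\infty)$ gives \eqref{stab2}.\qed

\section{Proof of Proposition \ref{prop:stat}}\label{sec:stat}

\subsection{Proof of (i)}
Take a $0$-trajectory $Z=(u,\mu)$ and compare it with its time shifts. By \eqref{stab} with $\sigma=0$,
\[
\|Z(t+s)-Z(t)\|\le Ce^{-\lambda t},\qquad s,t\in\R_+ .
\]
So the path $(u-\langle u\rangle,\mu)$ converges to some $\bar Z=(\bar u,\bar\mu)\in\calM_0\times\calP$. Since $\dot Z(t)\to G_0(\bar Z)$, the derivative of this path converges too, necessarily to zero. Hence $G_0(\bar Z)=(-\bar\vr\one,0)$ for some $\bar\vr\in\R$, which is \eqref{MFG0}.

Let $(\vr',u',\mu')\in\R\times\calM_0\times\calP$ be another solution. Then $t\mapsto(u'+(\bar\vr-\vr')t\one,\mu')$ and the constant path $\bar Z$ are both $\bar\vr$-trajectories. Their distance in $\|\cdot\|$ is constant, so it is zero by \eqref{stab}. Thus $(u',\mu')=\bar Z$, and then $\vr'=\bar\vr$.\qed

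\subsection{Proof of (ii)}
Let $Z$ be any $\bar\vr$-trajectory issued from $\eta$. Comparison with $\bar Z$ in \eqref{stab} gives $\|Z(t)-\bar Z\|+|\dot Z(t)|\le Ce^{-\lambda t}$. So $Z$ converges, and its limit is $(\bar u+k\one,\bar\mu)$ for some $k\in\R$. Subtracting $(k\one,0)$ gives a $\bar\vr$-trajectory issued from $\eta$ that converges to $\bar Z$. By \eqref{stab2} with $\sigma=0$, there is only one such trajectory.\qed

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

Define
\[
\vr:=\bar\vr,\qquad U_0(\eta):=u^\eta(0),\qquad\eta\in\calP .
\]

\subsection{Proof of (i) and (ii)}
Fix $\eta,\hat\eta\in\calP$. By \eqref{stab2} with $\sigma=0$,
\[
|Z^\eta(t)-Z^{\hat\eta}(t)|\le C|\eta-\hat\eta|e^{-\lambda t}.
\]
In particular, $U_0$ is Lipschitz. The average $\tilde Z:=\frac12(Z^\eta+Z^{\hat\eta})$ stays in $\calD$ and converges to $\bar Z$. By \eqref{mid} and the last bound,
\[
\big|\tfrac d{dt}\tilde Z-G_\vr(\tilde Z)\big|=\Big|\frac{G_\vr(Z^\eta)+G_\vr(Z^{\hat\eta})}2-G_\vr(\tilde Z)\Big|\le C|\eta-\hat\eta|^2e^{-2\lambda t}.
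\]
We may therefore apply \eqref{stab2} to $\tilde Z$ and $Z^{(\eta+\hat\eta)/2}$, with $\sigma=C|\eta-\hat\eta|^2$. The two paths have the same initial distribution, so at $t=0$ we get
\[
\Big|\frac{U_0(\eta)+U_0(\hat\eta)}2-U_0\Big(\frac{\eta+\hat\eta}2\Big)\Big|\le C|\eta-\hat\eta|^2 .
\]
Lemma \ref{lem:C11}, applied to each $U_0(x,\cdot)$, proves (ii).

The shifted path $Z^\eta(t+\cdot)$ is a $\bar\vr$-trajectory issued from $\mu^\eta(t)$, and it converges to $\bar Z$. By Proposition \ref{prop:stat}(ii),
\[
Z^\eta(t)=\big(U_0(\mu^\eta(t)),\mu^\eta(t)\big),\qquad t\in\R_+ .
\]
Differentiate at $t=0$ and use $\dot\mu^\eta(0)=\sum_{y\ne z}\eta_y\Gamma_{yz}(U_0(\eta))e_{yz}$. The result is \eqref{tangent}, which proves (i).

\subsection{Proof of (iii)}
Let $(v,m):=Z^\eta-Z^{\hat\eta}$. By \eqref{duality} with $E=0$, the function $m\cdot v$ is nonincreasing. It tends to zero, so
\[
(\eta-\hat\eta)\cdot(U_0(\eta)-U_0(\hat\eta))=m(0)\cdot v(0)\ge0 .
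\]

\subsection{Proof of (iv)}
By construction $\vr=\bar\vr$, and $U_0(\bar\mu)=\bar u$ because $Z^{\bar\mu}\equiv\bar Z$.

Let $(\hat\vr,\hat U_0)$ be any solution of \eqref{ME}, and let $M:=\{(\hat U_0(\zeta),\zeta):\zeta\in\calP\}$ be its graph, which is compact. Fix $\eta\in\calP$. Let $Z=(u,\mu)$ be the global solution of $\dot Z=G_{\hat\vr}(Z)$ starting at $(\hat U_0(\eta),\eta)$, as in Section \ref{sec:exist}.

{\bf The path $Z$ stays in $M$.} We follow \cite{Bony}. Put $\delta(t):=\dist(Z(t),M)^2$. Given $t$, let $Z^*=(\hat U_0(\zeta),\zeta)$ be a point of $M$ nearest to $Z(t)$. If $y\ne z$ and $\zeta_y>0$, replacing $\zeta$ by $\zeta+se_{yz}$ with small $s>0$ cannot decrease the distance. Hence
\[
(Z(t)-Z^*)\cdot\big(D^\eta_{yz}\hat U_0(\zeta),e_{yz}\big)\le0 .
\]
Multiply by $\zeta_y\Gamma_{yz}(\hat U_0(\zeta))\ge0$ and sum. By \eqref{tangent}, $(Z(t)-Z^*)\cdot G_{\hat\vr}(Z^*)\le0$. Moreover, $\delta(t+s)\le|Z(t+s)-Z^*|^2$, with equality at $s=0$. So for almost every $t$ in a bounded interval $[0,T]$,
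\[
\dot\delta(t)\le2(Z(t)-Z^*)\cdot\big(G_{\hat\vr}(Z(t))-G_{\hat\vr}(Z^*)\big)\le C_T\,\delta(t),
\]
because $G_{\hat\vr}$ is locally Lipschitz. Since $\delta(0)=0$, Gronwall's inequality gives $\delta\equiv0$.

{\bf Identification.} We now know that $u(t)=\hat U_0(\mu(t))$, so $u$ is bounded. Thus $(u+(\bar\vr-\hat\vr)t\one,\mu)$ is a $\bar\vr$-trajectory issued from $\eta$. By Proposition \ref{prop:stat}(ii), there is $k\in\R$ such that
\[
\hat U_0(\mu^\eta(t))+(\bar\vr-\hat\vr)t\one=u^\eta(t)+k\one,\qquad t\in\R_+ .
\]
The right side converges and $\hat U_0$ is bounded, so $\hat\vr=\bar\vr$. Letting $t\to\infty$ gives $\hat U_0(\bar\mu)=\bar u+k\one$, so $k$ does not depend on $\eta$. Setting $t=0$ gives $\hat U_0(\eta)=U_0(\eta)+k\one$.\qed

\end{document}
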